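\documentclass[a4paper,10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{dfn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pps}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\lri}{\mathfrak{o}}
\newcommand{\z}{\mathfrak{z}}
\newcommand{\Cv}{\mathcal{C}}
\newcommand{\Nv}{\mathcal{N}}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\rzeta}{\zeta^{\textup{irr}}}
\newcommand{\quart}{\lfloor n^2/4\rfloor}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\im}{im}
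\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\class}{k}

\title[Character degrees and commuting varieties]{Sums of character degrees and the dimensions of commuting varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the dimension of the variety of $d$-tuples of commuting $n\times n$ matrices for all $d\geq 5$ and all sufficiently large~$n$, in characteristic zero or greater than~$n$. It equals $(d+1)\quart+d$, and the variety of nilpotent tuples has dimension $(d+1)\quart$. This was previously known for $d\geq 7$. In the two remaining cases we obtain bounds: the coefficient of~$n^2$ lies between $5/4$ and $9/7$ for quadruples, and between $16/15$ and $11/10$ for triples. The proofs rest on an estimate for the value at $-1$ of the representation zeta function of a group of automorphisms of a finite module over a discrete valuation ring.
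\end{abstract}
\maketitle

\section{Introduction and statement of main results}
\subsection{Introduction}
Let $K$ be an algebraically closed field and let $d,n\in\N$.

\begin{dfn}
The \emph{commuting variety} and the \emph{nilpotent commuting variety} are
\begin{align*}
\Cv_d(n)&=\{(X_1,\dots,X_d)\in\Mat_n(K)^d\mid X_iX_j=X_jX_i\text{ for all }i,j\},\\
\Nv_d(n)&=\{(X_1,\dots,X_d)\in\Cv_d(n)\mid \text{all $X_i$ are nilpotent}\}.
\end{align*}
\end{dfn}

We are concerned with the problem of finding their dimensions. Two classical families of tuples provide lower bounds.

\begin{exm}\label{families}
The tuples in $\Cv_d(n)$ whose first member has $n$ distinct eigenvalues form a family of dimension $n^2+(d-1)n$.

Now choose a subspace $W\leq K^n$ of dimension $\lfloor n/2\rfloor$ and linear maps $X_1,\dots,X_d:K^n/W\to W$, with $X_1$ surjective. All products $X_iX_j$ vanish, and $X_1$ determines~$W$. We obtain an irreducible subset of $\Nv_d(n)$ of dimension $(d+1)\quart$. Adding scalar matrices gives an irreducible subset of $\Cv_d(n)$ of dimension $(d+1)\quart+d$.
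\end{exm}

The variety $\Cv_2(n)$ is irreducible of dimension $n^2+n$; see~\cite{Ge61,MoTa55}. The variety $\Nv_2(n)$ is irreducible of dimension $n^2-1$; see~\cite{Ba01,Pr03}. For $d\geq3$ and large~$n$ both varieties are reducible~\cite{Ge61,Gu92,GuNg,HoOm01}. The components of $\Cv_d(n)$ have been classified for $n\leq7$ in~\cite{JeSi22}.

The closest earlier result on the dimension is due to Levy, Ngo, and \v{S}ivic~\cite{LNS22}. They show, in characteristic different from $2$ and~$3$, that $\dim\Nv_d(n)=(d+1)\quart$ whenever $d\geq7$ and $n\geq4$, and they deduce the dimension of $\Cv_d(n)$ in that range. For $3\leq d\leq6$, to our knowledge, not even the leading term in~$n$ has been found. Our main result settles the cases $d=5$ and $d=6$ for large~$n$.

\begin{thm}\label{thmA}
There is an absolute constant $n_0$ with the following property. Let $d\geq5$, and suppose that $K$ has characteristic zero or greater than~$n$. If $n\geq n_0$, then
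\[\dim\Nv_d(n)=(d+1)\quart\quad\text{and}\quad\dim\Cv_d(n)=(d+1)\quart+d.\]
Moreover, $\dim\Nv_d(n)\leq(d+1)n^2/4+n$ without any restriction on the size of~$n$.
\end{thm}

For triples and quadruples our method falls short of the exact answer. It confines the leading coefficients to short intervals.

\begin{thm}\label{thmB}
Suppose that $K$ has characteristic zero or greater than~$n$. Then
\begin{align*}
\tfrac{16}{15}n^2-O(n)&\leq\dim\Cv_3(n)\leq\tfrac{11}{10}n^2+\tfrac72n,\\
5\quart+4&\leq\dim\Cv_4(n)\leq\tfrac97n^2+5n.
\end{align*}
\end{thm}

Only the upper bounds in Theorem~\ref{thmB} are new. The lower bound for triples comes from the block construction used in~\cite{Gu92,HoOm01}.

Our approach is to count points over finite fields. For a finite group~$G$, the number of commuting pairs is $|G|\class(G)$, where $\class(G)$ is the class number. In~\cite{PL18}, building on~\cite{ObVo15}, Lins de Araujo studies class numbers of congruence quotients of unipotent groups as the specialization at $s=0$ of
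\[\rzeta_G(s)=\sum_{\chi\in\Irr(G)}\chi(1)^{-s},\]
and computes the latter by sorting linear data over a discrete valuation ring according to elementary divisor type. We likewise approach class numbers through characters, for subgroups of the centralizer of a nilpotent matrix. Their class numbers are hard to estimate directly. It turns out that the elementary divisor type of this matrix controls a different specialization, namely
\[\sigma(G):=\rzeta_G(-1)=\sum_{\chi\in\Irr(G)}\chi(1)\ \geq\ \class(G).\]

Let $\lri$ be a discrete valuation ring with uniformizer $\pi$ and residue field of cardinality~$q$. A finite $\lri$-module $M\cong\bigoplus_i\lri/(\pi^{\lambda_i})$ is said to have \emph{type} $\lambda=(\lambda_1\geq\lambda_2\geq\cdots)$. Denoting by $\lambda'$ the conjugate partition, we set
\[h(M)=\sum_{j\geq1}\binom{\lambda'_j+1}{2}.\]

\begin{thm}\label{thmC}
Let $M$ be an $\lri$-module of length $n$, and let $G\leq\Aut_\lri(M)$.
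\begin{enumerate}
\item We have $\sigma(G)\leq2^{\binom n2}q^{h(M)}$.
\item If $G$ fixes a nonzero element $v\in M$, then $\sigma(G)\leq2^{\binom n2}q^{h(M/\lri v)}$.
\end{enumerate}
\end{thm}

The exponent in (1) is attained for $G=\GL_n(\F_q)$, where $\sigma(G)$ is the number of invertible symmetric matrices~\cite{Go83,Kl83}. The proof of Theorem~\ref{thmC} adapts the induction along mirabolic subgroups of~\cite{BeZe77}; Clifford theory takes the place that the Kirillov orbit method has in~\cite{PL18}. The other ingredients of Theorems~\ref{thmA} and~\ref{thmB} are the standard device of fixing a generic member of a tuple, as in~\cite{Gu92,LNS22}, and Lusztig's dimension count for modules over preprojective algebras~\cite{Lu91}.

\begin{rmk}
We have not tried to optimize~$n_0$. For $d\geq7$ the theorem of~\cite{LNS22} has weaker hypotheses than Theorem~\ref{thmA}; we do not use it. By Theorem~\ref{thmB}, the formula of Theorem~\ref{thmA} fails for $d=3$. We do not know whether it holds for $d=4$.
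\end{rmk}

\subsection{Application 1: simultaneous conjugacy classes}
Let $\class_m(G)$ be the number of orbits of a finite group $G$, acting by conjugation, on its commuting $m$-tuples. By Burnside's lemma, $|G|\class_m(G)$ is the number of commuting $(m+1)$-tuples. For matrices over finite fields, such counts are studied, for instance, in~\cite{Hu24,Sh15}.

Fix $m\geq4$, $n\geq n_0$, and a prime $p>n$. The second family in Example~\ref{families} is defined over $\F_p$ and contains invertible tuples. Hence Theorem~\ref{thmA} and the Lang--Weil estimates~\cite{LaWe54} show that
\[\class_m(\GL_n(\F_q))\asymp q^{(m+2)\quart-n^2+m+1}\]
as $q$ tends to infinity through powers of~$p$.

\subsection{Application 2: cohomology of Frobenius kernels}
Suppose that $K$ has characteristic $p>n$, and let $(\GL_n)_{(d)}$ be the $d$th Frobenius kernel of~$\GL_n$. By~\cite{SFB97}, the maximal ideal spectrum of $H^{\textup{ev}}((\GL_n)_{(d)},K)$ is homeomorphic to $\Nv_d(n)$. Theorem~\ref{thmA} therefore shows that this ring has Krull dimension $(d+1)\quart$ for $d\geq5$ and $n\geq n_0$. For $d\geq7$ this is one of the applications given in~\cite{LNS22}.

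\section{General properties}
\subsection{Commuting tuples in finite groups}
We record two ways of passing from class numbers and character degrees to commuting tuples.

\begin{lem}\label{tuples}
Let $G$ be a finite group such that $\class(H)\leq B$ for all $H\leq G$. For $m\geq1$, the number of commuting $m$-tuples in $G$ is at most $|G|B^{m-1}$.
\end{lem}
\begin{proof}
Denote this number by $N_m$. Summing over the commuting $(m-1)$-tuples, and writing $C$ for the centralizer of such a tuple, we find
\[N_{m+1}=\sum|C|\class(C)\leq B\sum|C|=BN_m.\qedhere\]
\end{proof}

\begin{lem}\label{normal}
If $N$ is a normal subgroup of a finite group $G$, then
\[\sum_{y\in G}|C_N(y)|\leq|N|\,|G:N|^{1/2}\sigma(G).\]
\end{lem}
\begin{proof}
The left-hand side is $|G|$ times the number of $G$-classes in~$N$. By Brauer's permutation lemma~\cite[Theorem~6.32, Corollary~6.33]{Is76}, it equals $\sum_{\theta\in\Irr(N)}|G_\theta|$, where $G_\theta$ is the inertia group of~$\theta$. By Clifford theory, the irreducible characters of $G$ above $\theta$ have degrees $e_i|G:G_\theta|\theta(1)$, where $\sum_ie_i^2=|G_\theta:N|$. Since the orbit of $\theta$ has $|G:G_\theta|$ elements,
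\[\sigma(G)\geq\sum_{\theta\in\Irr(N)}|G_\theta:N|^{1/2}\geq|G:N|^{-1/2}\sum_{\theta\in\Irr(N)}|G_\theta:N|.\qedhere\]
\end{proof}

\subsection{Two reductions}\label{reductions}
Set $\mu_d(n)=\dim\Nv_d(n)-n^2$. A commuting tuple decomposes $K^n$ into joint generalized eigenspaces, of dimensions $n_1,\dots,n_s$, say. On each of them it is the sum of a scalar tuple and a nilpotent tuple. The decompositions with these dimensions form a variety of dimension $n^2-\sum_in_i^2$. Consequently
\begin{equation}\label{split}
\dim\Cv_d(n)\leq n^2+\max_{n_1+\dots+n_s=n}\ \sum_{i=1}^s\bigl(\mu_d(n_i)+d\bigr).
\end{equation}

Both $\Cv_d(n)$ and $\Nv_d(n)$ come from schemes of finite type over~$\Z$. Their dimensions depend only on the characteristic of $K$, and the values in characteristic zero agree with those in almost all prime characteristics. It thus suffices to prove Theorems~\ref{thmA} and~\ref{thmB} for $K=\overline{\F}_p$ with $p>n$, and we assume this from now on.

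\section{Sums of character degrees and elementary divisor types}
\subsection{Quotients by cyclic submodules}
Let $M$ be a finite $\lri$-module of type~$\lambda$. For $v\in M$ and $j\geq0$, set
\[\ell_j(v)=\min\{a\geq0\mid\pi^av\in\pi^jM\}.\]
Then $\ell_0(v)=0$ and $\ell_j(v)-\ell_{j-1}(v)\in\{0,1\}$. Let $E(v)\subseteq\{1,\dots,\lambda_1\}$ be the set of those $j$ for which this difference is~$1$.

\begin{lem}\label{vectors}
Let $v\in M$. The number of elements $v'\in M$ with $E(v')=E(v)$ is at most $q^{h(M)-h(M/\lri v)}$. For all of them, $M/\lri v'\cong M/\lri v$.
\end{lem}
\begin{proof}
Write $E(v)=\{j_1<\dots<j_e\}$. The module $M/(\lri v+\pi^jM)$ has length $\lambda'_1+\dots+\lambda'_j-\ell_j(v)$. Hence the type of $M/\lri v$ is obtained from $\lambda$ by removing one box from each of the columns $j_1,\dots,j_e$. This proves the second claim and gives
\begin{equation}\label{hdrop}
h(M)-h(M/\lri v)=\lambda'_{j_1}+\dots+\lambda'_{j_e}.
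\end{equation}
If $E(v')=E(v)$, then $\pi^ev'=0$ and $\pi^{a-1}v'\in\pi^{j_a-1}M$ for $1\leq a\leq e$. Once $\pi^av'$ is known, the element $\pi^{a-1}v'$ is determined up to the kernel of $\pi$ on $\pi^{j_a-1}M$, which has $q^{\lambda'_{j_a}}$ elements. Taking $a=e,e-1,\dots,1$ in turn yields the first claim.
\end{proof}

\subsection{Induction on the length---proof of Theorem~\ref{thmC}}
For $H\leq G$, every irreducible character of $G$ is a constituent of a character induced from $\Irr(H)$. Hence
\begin{equation}\label{index}
\sigma(G)\leq|G:H|\,\sigma(H).
\end{equation}

We prove both statements by induction on~$n$, the case $n=0$ being trivial. We start with~(2). Set $C=\lri v$ and $\overline M=M/C$, and let $N$ be the kernel of the action of $G$ on~$\overline M$. Since $G$ fixes $C$ pointwise, the map $y\mapsto y-1$ embeds $N$ in the additive group $\Hom_\lri(\overline M,C)$.

Fix a character $\psi$ of the additive group $C$ which is nontrivial on the socle of~$C$. No nonzero submodule of $C$ lies in $\ker\psi$. Thus the characters $f\mapsto\psi(f(w))$, for $w\in\overline M$, form a group which separates the points of $\Hom_\lri(\overline M,C)$. They therefore exhaust its dual group. It follows that every irreducible character of $N$ is of the form
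\[\theta_w(y)=\psi((y-1)w),\qquad w\in\overline M.\]
For $\gamma\in G$ we have $\theta_{\gamma w}(y)=\theta_w(\gamma^{-1}y\gamma)$.

Let $G_w\geq N$ be the stabilizer of $w\in\overline M$, and let $\widetilde w\in M$ be a lift of~$w$. For $y,y'\in G_w$, the element $(y'-1)\widetilde w$ lies in $C$ and is fixed by~$y$, so that
\[(yy'-1)\widetilde w=(y-1)\widetilde w+(y'-1)\widetilde w.\]
Hence $\widetilde\theta_w(y)=\psi((y-1)\widetilde w)$ is a linear character of $G_w$ extending~$\theta_w$. The irreducible characters of $G_w$ above $\theta_w$ are then the products $\widetilde\theta_w\beta$ with $\beta\in\Irr(G_w/N)$.

Every $\chi\in\Irr(G)$ lies above some $\theta_w$, where $w$ may be taken from a fixed set of representatives of the $G$-orbits on~$\overline M$. So $\chi$ is a constituent of the character induced from some $\widetilde\theta_w\beta$, which has degree $|G:G_w|\beta(1)$. As $|G:G_w|$ is the size of the orbit of~$w$, we obtain
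\[\sigma(G)\leq\sum_{w\in\overline M}\sigma(G_w/N)\leq2^{\binom{n-1}2}\sum_{w\in\overline M}q^{h(\overline M/\lri w)}.\]
The second inequality is the induction hypothesis for $G_w/N\leq\Aut_\lri(\overline M)$: we use (2) if $w\neq0$ and (1) if $w=0$. There are at most $2^{n-1}$ possible sets $E(w)$. By Lemma~\ref{vectors}, each of them contributes at most $q^{h(\overline M)}$ to the last sum. This proves~(2).

For (1), choose any nonzero $v\in M$. By Lemma~\ref{vectors}, its $G$-orbit has at most $q^{h(M)-h(M/\lri v)}$ elements. Apply (2) to the stabilizer of $v$, and then~\eqref{index}.\qed

\section{Centralizers of nilpotent matrices and commuting varieties}
\subsection{The graded centralizer}\label{graded}
Let $X\in\Mat_n(K)$ be a nilpotent matrix in Jordan form, of type~$\lambda$. Denote by $m_i$ the number of parts of $\lambda$ equal to $i$, and set $c_j=\lambda'_j$, so that $m_i=c_i-c_{i+1}$. We identify
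\[K^n=\bigoplus_{i\geq1}V_i\otimes K[x]/(x^i),\qquad\dim V_i=m_i,\]
with $X$ acting as multiplication by~$x$. Give $V_i\otimes x^r$ the degree $2r+1-i$. This grades $\Mat_n(K)$ in such a way that $X$ has degree~$2$. The centralizer $\z$ of $X$ is a graded subalgebra defined over~$\F_p$.

A basis of the $K[x]$-linear maps $K[x]/(x^i)\to K[x]/(x^j)$ is given by $1\mapsto x^r$ for $\max(0,j-i)\leq r<j$. These maps have degrees $|i-j|,|i-j|+2,\dots,i+j-2$. Hence $\z$ has no components of negative degree, and
\[\z_0=\bigoplus_i\End(V_i),\qquad\z_1=\bigoplus_i\bigl(\Hom(V_i,V_{i+1})\oplus\Hom(V_{i+1},V_i)\bigr).\]
Here the element $(u_i,w_i)_i$ of $\z_1$ acts, for $v\in V_i$, by
\[v\otimes x^r\mapsto u_iv\otimes x^{r+1}+w_{i-1}v\otimes x^r,\]
with the convention $V_0=0$. Throughout, we use the numbers
\begin{align*}
z&=\dim\z=\sum_jc_j^2=\sum_{i,j}\min(i,j)m_im_j, & a&=\dim\z_0=\sum_im_i^2,\\
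b&=\tfrac12\dim\z_1=\sum_im_im_{i+1}, & b'&=\sum_{i\geq3}m_im_{i+1},\\
g&=z-a-b=b+\dim\z_{\geq2}, & t&=n-2m_2,
\end{align*}
and $\tau=(z+t)/2$.

\begin{lem}\label{tau}
For every power $q$ of $p$ and every subgroup $H$ of $1+\z_{\geq1}(\F_q)$,
\[\class(H)\leq\sigma(H)\leq2^{\binom n2}q^\tau.\]
\end{lem}
\begin{proof}
Regard $M=\F_q^n$ as a module over $\lri=\F_q[[x]]$ by means of~$X$. Then $h(M)=(z+n)/2=\tau+m_2$. If $m_2=0$, apply Theorem~\ref{thmC}(1). Otherwise choose a nonzero $v\in M$ in $V_2\otimes x$. By~\eqref{hdrop}, $h(M/\lri v)=h(M)-c_2$. For $y\in H$, the vector $(y-1)v$ lies in $\ker X$ and has components only in degrees at least~$2$. The $H$-orbit of $v$ therefore has at most $q^{c_3}$ elements. Since $c_2-c_3=m_2$, the claim follows from~\eqref{index} and Theorem~\ref{thmC}(2).
\end{proof}

\begin{lem}\label{deficiency}
We have $g=c_1c_2+\sum_{j\geq1}c_jc_{j+2}$. Moreover, setting
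\[D=(c_2+c_3+c_6+c_7+\cdots)-(c_1+c_4+c_5+c_8+c_9+\cdots),\]
we have
\begin{equation}\label{def}
\frac{n^2}4-g\ \geq\ \frac{D^2}4+c_3c_4+c_2c_5+\frac{c_1}2\sum_{j\geq6}c_j.
\end{equation}
In particular, $g\leq\quart$.
\end{lem}
\begin{proof}
The first formula follows on expanding the right-hand side of
\[2(a+b)=m_1^2+\sum_{j\geq1}(m_j+m_{j+1})^2=(c_1-c_2)^2+\sum_{j\geq1}(c_j-c_{j+2})^2.\]
The number $(n^2-D^2)/4$ is the sum of all products $c_ic_j$ with $i\equiv0,1$ and $j\equiv2,3\pmod4$. The terms of $g$ are distinct terms of this sum. Among the remaining terms are $c_4c_3$, $c_5c_2$, and the $c_1c_j$ with $j\geq6$ and $j\equiv2,3\pmod4$. As $(c_j)$ is nonincreasing, the last of these add up to at least $\frac12c_1\sum_{j\geq6}c_j$.
\end{proof}

\subsection{Lines in the closure of a nilpotent orbit}
Let $\Orb$ be the conjugacy class of~$X$. For $Y\in\z$, denote by $\overline Y$ its component in~$\z_1$. Let $\Lambda\subseteq\z_1$ be the set of all $(u_i,w_i)_i$ satisfying
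\begin{equation}\label{preproj}
\binom{i+1}2w_iu_i=\binom i2u_{i-1}w_{i-1}\qquad\text{for all }i\geq1.
\end{equation}

\begin{lem}\label{lines}
Suppose that $Y\in\z$ satisfies $X+sY\in\overline\Orb$ for all $s\in K$. Then $Y\in\z_{\geq1}$ and $\overline Y\in\Lambda$.
\end{lem}
\begin{proof}
The orbit $\Orb$ is open in its closure. The orbit map $\GL_n\to\Orb$ is smooth, because its differential has rank $n^2-z=\dim\Orb$. Hence the germ of the line at $s=0$ lifts to $\GL_n(K[[s]])$: there is $\gamma=1+s\xi+s^2\eta+\cdots$ with $\gamma X=(X+sY)\gamma$. Comparing coefficients gives $Y=[\xi,X]$ and $Y\xi=[\eta,X]$. Consequently
\begin{equation}\label{traces}
\tr(\Omega Y)=\tr(\Omega Y\xi)=0\qquad\text{for all }\Omega=(\Omega_i)_i\in\z_0.
\end{equation}
If $(y_i)_i$ is the component of $Y$ in $\z_0$, then $\tr(\Omega Y)=\sum_ii\tr(\Omega_iy_i)$. As $p>n$, all $y_i$ vanish, and so $Y\in\z_{\geq1}$.

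The components of $\xi$ of degree at most $-2$ now commute with $X$, so they are zero. The component $\xi_{-1}$ is the unique solution of degree $-1$ of $[\xi_{-1},X]=\overline Y$. A direct check shows that it is given, for $v\in V_i$ and $0\leq r<i$, by
\[\xi_{-1}(v\otimes x^r)=(r-i)\,u_iv\otimes x^r+r\,w_{i-1}v\otimes x^{r-1}.\]
The component of $Y\xi$ of degree zero is $\overline Y\xi_{-1}$. Its diagonal block on $V_i\otimes x^r$ is $(r-i)w_iu_i+ru_{i-1}w_{i-1}$. By~\eqref{traces}, the sum of these blocks over $0\leq r<i$ vanishes. This is~\eqref{preproj}.
\end{proof}

The next statement is a special case of the dimension formula in~\cite{Lu91}. We include the short argument.

\begin{lem}\label{lagrangian}
The variety $\Lambda$ has dimension $b$.
\end{lem}
\begin{proof}
If $V_i$ and $V_{i+1}$ are both nonzero, then $\binom{i+1}2\neq0$ in~$K$. After rescaling the $w_i$, the equations~\eqref{preproj} thus read $w_iu_i=u_{i-1}w_{i-1}$. They say that $w=(w_i)_i$ annihilates $[\z_0,u]$ under the trace pairing, where $u=(u_i)_i$. The stabilizer of $u$ in $\prod_i\GL(V_i)$ is the unit group of its centralizer in $\z_0$, so the orbit of $u$ has dimension $\dim[\z_0,u]$. The part of $\Lambda$ above this orbit therefore has dimension~$b$. There are only finitely many orbits, since a quiver of type~$A$ has finite representation type.
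\end{proof}

\subsection{The dimension of a component}
Let $d\geq3$ and let $\mathcal V$ be an irreducible component of $\Nv_d(n)$. It is stable under conjugation, and the closure of its image under the first projection is the closure of a single nilpotent orbit~$\Orb$. We call the Jordan type $\lambda$ of $\Orb$ the \emph{type} of~$\mathcal V$, and use the notation of Section~\ref{graded}.

\begin{pps}\label{bound}
If $\mathcal V$ has type $\lambda$, then
\[\dim\mathcal V-n^2\leq\rho+(d-3)\min(g,\tau)-z,\]
where
\[\rho=\min\Bigl\{2g,\ \ g+\tau+\tfrac12b,\ \ g+\tau+b'+\tfrac12(m_1+m_3)^2\Bigr\}.\]
\end{pps}
\begin{proof}
The fibre of $\mathcal V$ above $X$ has an irreducible component $\mathcal D\subseteq\z^{d-1}$ with
\[\dim\mathcal V-n^2=\dim\mathcal D-z.\]
The connected group $\GL_d$ acts on $\Nv_d(n)$ by taking linear combinations, and so preserves~$\mathcal V$. Likewise, $\GL_{d-1}$ preserves~$\mathcal D$. If $(Y_2,\dots,Y_d)\in\mathcal D$, then $X+sY_j\in\overline\Orb$ for all $s$ and~$j$. By Lemma~\ref{lines}, $Y_j\in\z_{\geq1}$ and $\overline{Y_j}\in\Lambda$.

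Let $S\subseteq\Lambda$ be the closure of the set of all $\overline{Y_2}$ arising from~$\mathcal D$. It is irreducible, and $\dim S\leq b$ by Lemma~\ref{lagrangian}. Set $U=V_1\oplus V_3$, and associate to each element of $\z_1$ the maps
\[\alpha=(u_1,-3w_2):U\to V_2,\qquad\beta=(w_1,u_2):V_2\to U.\]
On $\Lambda$ we have $\alpha\beta=0$, by~\eqref{preproj} with $i=2$. Let $S^\circ$ be the dense open set of smooth points of $S$ at which $\beta$ has maximal rank. Let $\mathcal D^\circ$ be the dense open subset of $\mathcal D$ on which $\overline{Y_2}\in S^\circ$.

For every subspace $I\leq\z_1$, the space $J(I)=I\oplus\z_{\geq2}$ is a subalgebra of $\z_{\geq1}$. For $y\in S^\circ$, let $I_y\leq\z_1$ be the tangent space of $S$ at~$y$. Then $\dim I_y\leq b$ and $\dim J(I_y)\leq g$. For $Y\in\z_{\geq1}$ with $\overline Y\in S^\circ$, consider the subalgebra
\[A_Y=\{Z\in J(I_{\overline Y})\mid YZ=ZY\}.\]
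If $(Y_2,\dots,Y_d)\in\mathcal D^\circ$ and $j\geq3$, then the line $\overline{Y_2}+s\overline{Y_j}$ lies in~$S$. Hence $\overline{Y_j}\in I_{\overline{Y_2}}$, and so $Y_j\in A_{Y_2}$.

We now count points over finite fields $\F_q$ over which $\mathcal D$ and $S$ are defined. For the rest of the proof, cardinalities refer to $\F_q$-points, and the constants implied by $\ll$ do not depend on~$q$. Set
\[P=\sum_{Y\in\z_{\geq1},\ \overline Y\in S^\circ}|A_Y|.\]
We bound the number of commuting $(d-2)$-tuples in $A_Y$ in two ways: trivially, and by applying Lemmas~\ref{tuples} and~\ref{tau} to the group $1+A_Y$. This gives
\[|\mathcal D^\circ|\ll P\,q^{(d-3)\min(g,\tau)}.\]
By the Lang--Weil estimates, it remains to show that $P\ll q^\rho$. We treat the three terms of the minimum in turn.

\emph{First bound.} There are $\ll q^g$ choices of $Y$, and $|A_Y|\leq q^g$. Thus $P\ll q^{2g}$.

\emph{Second bound.} Fix $y\in S^\circ$, and set $G=1+J(I_y)$ and $N=1+\z_{\geq2}$. Given $Z\in J(I_y)$, the elements of $y+\z_{\geq2}$ which commute with $Z$ form either the empty set or a coset of the centralizer of $Z$ in $\z_{\geq2}$. Lemmas~\ref{normal} and~\ref{tau} yield
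\[\sum_{Y\in y+\z_{\geq2}}|A_Y|\leq\sum_{\gamma\in G}|C_N(\gamma)|\ll|\z_{\geq2}|\,q^{b/2+\tau}.\]
Summing over the $\ll q^b$ points $y$, we obtain $P\ll q^{g+\tau+b/2}$.

\emph{Third bound.} For a subspace $W\leq U$, let $I^W\leq\z_1$ be the subspace defined by $\im\beta\leq W\leq\ker\alpha$. It has dimension $m_2(m_1+m_3)+2b'=b+b'$, so $\dim J(I^W)=g+b'$. The map $y\mapsto\im\beta$ is a morphism from $S^\circ$ to a Grassmannian of dimension $\phi\leq(m_1+m_3)^2/4$.

Suppose that $y\in S^\circ$ maps to~$W$. The fibre through $y$ lies in $S\cap I^W$, and its dimension at $y$ is at least $\dim S-\phi$. Its tangent space at $y$ is contained in $I_y\cap I^W$. So $I_y\cap I^W$ has codimension at most $\phi$ in~$I_y$. Thus every $Y\in y+\z_{\geq2}$ lies in $J(I^W)$ and satisfies $|A_Y|\leq q^\phi|C_{J(I^W)}(Y)|$. Summing over the points $W$ of the Grassmannian and using Lemma~\ref{tau}, we conclude that
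\[P\leq q^\phi\sum_W|J(I^W)|\,\class\bigl(1+J(I^W)\bigr)\ll q^{2\phi+g+b'+\tau}.\qedhere\]
\end{proof}

\subsection{Five or more matrices---proof of Theorem~\ref{thmA}}
The lower bounds are given in Example~\ref{families}. For the upper bounds, set
\[B(\lambda)=\rho+2\min(g,\tau)-z\quad\text{and}\quad Q=g-z/2.\]
By Proposition~\ref{bound} and Lemma~\ref{deficiency}, for $d\geq5$,
\begin{equation}\label{fromfive}
\mu_d(n)\leq\max_{\lambda\vdash n}B(\lambda)+(d-5)\quart.
\end{equation}
Since $2\tau=z+t$, the definition of $\rho$ gives
\begin{align}
B(\lambda)&\leq4g-z,\label{B0}\\
B(\lambda)&\leq2g+t,\label{B1}\\
B(\lambda)&\leq2g-Q+\tfrac32t+\tfrac12b,\label{B2}\\
B(\lambda)&\leq2g-Q+\tfrac32t+b'+\tfrac12(m_1+m_3)^2.\label{B3}
\end{align}
By~\eqref{B1}, $B(\lambda)\leq n^2/2+n$. Together with~\eqref{fromfive}, this proves the last assertion of Theorem~\ref{thmA}.

\begin{lem}\label{exact}
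There is an absolute constant $n_1\geq8$ such that $B(\lambda)\leq6\quart-n^2$ for all $n\geq n_1$ and all partitions $\lambda$ of~$n$.
\end{lem}
\begin{proof}
If $c_3=0$, then $g=c_1c_2$ and $z=n^2-2g$, and the claim follows from~\eqref{B0}.

Assume that $c_3\geq1$, so that $t\geq3$. As $6\quart-n^2\geq(n^2-3)/2$, it is enough to derive a contradiction, for large $n$, from the assumption
\begin{equation}\label{contra}
B(\lambda)>n^2/2-2.
\end{equation}
Write $e=n^2/4-g$. By~\eqref{B1} and~\eqref{contra}, $e<t/2+1$.

\emph{Case 1: $t\leq n/54$.} Then $n\geq162$ and $c_1\geq c_2\geq m_2>n/3>e$. By~\eqref{def}, $c_5=0$. It follows that
\[D=m_3-m_1\quad\text{and}\quad t=m_1+3m_3+4m_4=4c_3-D.\]
Again by~\eqref{def}, $D^2\leq4e<2t+4$. We claim that $t\leq9c_3$. Otherwise $t\geq10$ and $|D|>5t/9$, which contradicts $D^2<2t+4$.

As $m_1+c_3+c_4\leq t$, the formula for $g$ in Lemma~\ref{deficiency} gives
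\[Q=c_1c_3+c_2c_4-\tfrac12(m_1^2+c_3^2+c_4^2)\geq\frac{nt}{27}-\frac{t^2}2.\]
Moreover, $b'+\frac12(m_1+m_3)^2\leq\frac12(m_1+m_3+m_4)^2\leq t^2/2$. Now~\eqref{B3} yields
\[B(\lambda)\leq\frac{n^2}2-t\Bigl(\frac n{27}-t-\frac32\Bigr)\leq\frac{n^2}2-3\Bigl(\frac n{54}-\frac32\Bigr)\leq\frac{n^2}2-\frac92,\]
contradicting~\eqref{contra}.

\emph{Case 2: $t>n/54$.} All implied constants below are absolute. We have $e=O(n)$ and $g\leq z\leq nc_1$, so $c_1\geq n/4-O(1)$. Inequality~\eqref{def} shows that
\[\sum_{j\geq6}c_j=O(1),\qquad c_5\leq c_4=O(\sqrt n),\qquad D=O(\sqrt n).\]
Up to errors $O(\sqrt n)$, we therefore have $m_1=c_3=m_3$, $c_1=m_2+2m_3$, and $t=4m_3$. Consequently
\begin{align*}
Q&=c_1c_3-\tfrac12(m_1^2+c_3^2)+O(n^{3/2})=m_2m_3+m_3^2+O(n^{3/2}),\\
b&=2m_2m_3+O(n^{3/2}).
\end{align*}
By~\eqref{B2}, $B(\lambda)\leq n^2/2-m_3^2+O(n^{3/2})$. Since $m_3\geq n/216-O(\sqrt n)$, this contradicts~\eqref{contra} for large~$n$.
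\end{proof}

Lemma~\ref{exact} and~\eqref{fromfive} show that $\dim\Nv_d(n)=(d+1)\quart$ for $n\geq n_1$.

It remains to treat $\Cv_d(n)$. Set $n_0=n_1+12$ and $\kappa=(d-3)/4$, and note that $d+1\leq12\kappa$. We have shown that
\begin{alignat*}{2}
\mu_d(m)+d&\leq\kappa m^2+m+d\leq\kappa m(m+12)&\qquad&\text{for }1\leq m\leq n,\\
\mu_d(m)&\leq\kappa m^2&&\text{for }n_1\leq m\leq n.
\end{alignat*}
Let $n\geq n_0$. The trivial decomposition of $n$ contributes
\[(d+1)\quart-n^2+d\geq\kappa(n^2-3)+d\]
to the maximum in~\eqref{split}. Consider any other decomposition, and let $m<n$ be its largest part. If $m\geq n_1$, its contribution is at most
\[d+\kappa\bigl(m^2+(n-m)^2+12(n-m)\bigr)=d+\kappa\bigl(n^2-(2m-12)(n-m)\bigr)\leq d+\kappa(n^2-4).\]
If $m<n_1$, its contribution is at most $\kappa n(n_1+11)\leq\kappa(n^2-n)$. So the maximum in~\eqref{split} is attained at the trivial decomposition, and $\dim\Cv_d(n)\leq(d+1)\quart+d$.\qed

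\subsection{Triples and quadruples---proof of Theorem~\ref{thmB}}
Proposition~\ref{bound}, with $\rho\leq g+\tau+b/2$ and $\tau\leq(z+n)/2$, gives
\begin{equation}\label{small}
\mu_3(n)\leq\max_{\lambda\vdash n}\Bigl(\frac z2-a-\frac b2\Bigr)+\frac n2,\qquad
\mu_4(n)\leq\max_{\lambda\vdash n}\Bigl(z-a-\frac b2\Bigr)+n.
\end{equation}

\begin{lem}\label{forms}
For every partition $\lambda$ of $n$,
\[\frac z2-a-\frac b2\leq\frac{n^2}{10}\quad\text{and}\quad z-a-\frac b2\leq\frac{2n^2}7.\]
\end{lem}
\begin{proof}
Using $n=\sum_iim_i$, we regard
\[F_3=2n^2-10z+20a+10b\quad\text{and}\quad F_4=8n^2-28z+28a+14b\]
as quadratic forms in the nonnegative variables~$m_i$. We must show that both take nonnegative values.

In $F_3$, the coefficient of $m_im_j$ is nonnegative whenever $\max(i,j)\geq5$. The part involving only $m_1,\dots,m_4$ has the symmetric matrix
\[\begin{pmatrix}12&-1&-4&-2\\-1&8&-3&-4\\-4&-3&8&-1\\-2&-4&-1&12\end{pmatrix},\]
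which is diagonally dominant and hence positive semidefinite.

In $F_4$, the coefficient of $m_im_j$ is nonnegative whenever $\max(i,j)\geq4$. The remaining part is
\begin{multline*}
8m_1^2+4m_2^2+16m_3^2-10m_1m_2-8m_1m_3-2m_2m_3\\
=\tfrac18(8m_1-5m_2-4m_3)^2+\tfrac78(m_2-4m_3)^2,
\end{multline*}
which is nonnegative.
\end{proof}

The upper bounds of Theorem~\ref{thmB} follow from Lemma~\ref{forms}, \eqref{small}, and~\eqref{split}. The lower bound for $d=4$ is in Example~\ref{families}.

We finally recall the lower bound for $d=3$. Let $n=15s$, and let $X$ have $4s$ Jordan blocks of size~$3$ and $3s$ of size~$1$. Then $z=81s^2$ and $\dim\z_{\geq2}=56s^2$. The commutator of two elements of $\z_{\geq2}$ lies in $\z_4$, which has dimension $16s^2$. The commuting pairs in $\z_{\geq2}$ therefore form a variety of dimension at least $96s^2$. Letting $X$ vary in its conjugacy class, we obtain
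\[\dim\Cv_3(n)\geq n^2-81s^2+96s^2=\tfrac{16}{15}n^2.\]
For general $n$, we embed $\Cv_3(15\lfloor n/15\rfloor)$ in $\Cv_3(n)$ by adding zero blocks.\qed

\end{document}
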